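\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\title[Sharp global Strichartz estimates]{Sharp global Strichartz estimates on asymptotically de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pd}{\partial}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\ts}{\tilde s}
\newcommand{\tS}{\tilde S}

\begin{document}

\begin{abstract}
We determine exactly which global (in time) exponentially weighted Strichartz estimates hold for the Klein--Gordon equation on asymptotically de Sitter spaces, for every real mass parameter and all exponents $2\le p\le\infty$, $2\le q<\infty$. There is no loss of derivatives, and the inhomogeneous estimates hold with decoupled exponents, endpoints included. We also prove that the global dispersive estimate fails, as Baskin predicted. As an application we obtain small-data global existence for semilinear equations, up to the energy-critical power in at most six space dimensions.
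\end{abstract}

\maketitle

\section{Introduction}

In this paper we give necessary and sufficient conditions for a global weighted Strichartz estimate to hold for the Klein--Gordon equation on an asymptotically de Sitter space. Baskin \cite{B13} proved local estimates with a loss of derivatives on these spaces. He argued heuristically that there is no global dispersive estimate, and left open whether global Strichartz estimates could hold nonetheless. We show that the dispersive estimate does fail and that the Strichartz estimates do hold.

The two facts are compatible because of the redshift. A wave of frequency $N$ has frequency $Ne^{-t}$ when measured in the metric of the slice at time $t$. Until $t=\log N$ it behaves like a free wave on a bounded interval of conformal time, whatever the mass. Afterwards it essentially solves an ordinary differential equation, and Bernstein's inequality supplies exponential decay in $L^q$ relative to $L^2$. Each frequency thus decays eventually, but the waiting time is unbounded.

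Strichartz estimates originate in \cite{Str}. Local estimates for variable coefficients are due to Kapitanski\u{\i} \cite{Kap} and to Mockenhaupt, Seeger, and Sogge \cite{MSS}. The endpoint is due to Keel and Tao \cite{KT}, and rough metrics were treated by Tataru \cite{Tat}, among others. Yagdjian and Galstian \cite{YG} proved $L^p$--$L^q$ estimates on the flat model of de Sitter space, and Vasy \cite{Vas} described the asymptotics of solutions on asymptotically de Sitter spaces. The only global Strichartz estimates on these spaces that we know of, other than those obtained by inserting weights in the local ones, are in \cite{B10}. They require the conformal mass $\lambda=(n^2-1)/4$ and a short-range condition on the metric.

We first recall the exponents for $\R\times\R^n$. Throughout, $n\ge2$, and a \emph{pair} $(p,q)$ satisfies $2\le p\le\infty$ and $2\le q<\infty$. On a unit time interval, an $L^pL^q$ estimate for the wave equation costs $s_*(p,q)$ derivatives, where
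\[
s_*(p,q)=\max\Big(n\theta-\frac1p,\ \frac{n+1}{2}\,\theta\Big),\qquad \theta=\frac12-\frac1q .
\]
The pair is \emph{admissible} if $\frac2p+\frac{n-1}{q}\le\frac{n-1}{2}$. This happens exactly when $s_*$ equals the scaling value $n\theta-\frac1p$.

We work on the future end $[0,\infty)_t\times Y$ of an asymptotically de Sitter space. Here $Y$ is a closed $n$-manifold and
\begin{equation}\label{eq:metric}
g=-dt^2+k_t,\qquad k_t=e^{2t}h_x,\qquad x=e^{-t},
\end{equation}
where $h_x$ is a Riemannian metric on $Y$ depending smoothly on $x\in[0,1]$. For $\lambda\in\R$ we put
\[
P(\lambda)=\Box_g+\lambda,\qquad \kappa=\frac{n^2}{4}-\lambda,\qquad \nu=\sqrt{\max(\kappa,0)} .
\]
We write $\bu=(u,\pd_tu)$ and measure it in the spaces $\cW^{r,q}_t=W^{r,q}_t\times W^{r-1,q}_t$ and $\cH^\sigma_t=\cW^{\sigma,2}_t$ defined by $k_t$ (see Section~\ref{sec:notation}). Our main result is the following.

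\begin{thm}\label{thm:hom}
Let $g$ be as in \eqref{eq:metric}, let $(p,q)$ be a pair, and let $\lambda,\sigma,s,\gamma\in\R$. The estimate
\begin{equation}\label{eq:main}
\big\|e^{-\gamma(t-t_0)}\bu\big\|_{L^p([t_0,\infty);\,\cW^{\sigma-s,q}_t)}\le C\|\bu(t_0)\|_{\cH^\sigma_{t_0}}
\end{equation}
holds for all solutions of $P(\lambda)u=0$ if and only if
\begin{enumerate}
\item[(a)] $s\ge s_*(p,q)$;
\item[(b)] $\gamma\ge\frac12-\sigma$, with strict inequality if $q=2$, $s=0$, and $p<\infty$;
\item[(c)] $\gamma\ge\nu-n\theta$, with strict inequality if $p<\infty$ or $\lambda=n^2/4$.
\end{enumerate}
If these conditions hold, $C$ is independent of $t_0\ge0$. If one of them fails, \eqref{eq:main} fails for every $t_0$.
\end{thm}

For example, let $\sigma\ge\frac12$, $p<\infty$, and $q>2$. Then the global estimate with no weight and no loss ($\gamma=0$, $s=s_*$) holds if and only if
\begin{equation}\label{eq:threshold}
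\lambda>\frac{n^2}{qq'},\qquad\text{or equivalently}\qquad \nu<n\theta .
\end{equation}

Every estimate in Theorem~\ref{thm:hom} has an inhomogeneous version. Call a pair \emph{nondegenerate} if $q>2$ or $p=\infty$. All admissible pairs are nondegenerate.

\begin{thm}\label{thm:inhom}
Assume \textup{(a)--(c)}. Let $(\tp,\tq)$ be any nondegenerate pair and $\ts=s_*(\tp,\tq)$. If $P(\lambda)u=f$ and $\bu(t_0)=0$, then
\[
\big\|e^{-\gamma(t-t_0)}\bu\big\|_{L^p([t_0,\infty);\,\cW^{\sigma-s,q}_t)}
\le C\big\|e^{-\gamma(t-t_0)}f\big\|_{L^{\tp'}([t_0,\infty);\,W^{\sigma-1+\ts,\tq'}_t)},
\]
with $C$ independent of $t_0\ge0$.
\end{thm}

The main theorem of \cite{B13} concerns $\lambda>0$, $\sigma=1$, admissible pairs, and weights $\gamma=(n-2\alpha)/q$. Here $\alpha=n/2$ if $\lambda>n^2/4$, and $0\le\alpha<n/2-\nu$ otherwise.\footnote{The arXiv version of \cite{B13} allows all $\alpha<\sqrt\lambda$. Conjugation by $e^{\alpha t}$ produces the mass $\lambda-n\alpha+\alpha^2$, however, and (c) shows that the energy estimate used there fails for $\alpha>n/2-\nu$.} It holds on intervals of length $T$ with constant $C\max(T,e^{(n-2\alpha)T/2})$, and it loses $\epsilon$ derivatives unless $h_x$ is independent of $x$. These weights satisfy (b) and (c), so Theorem~\ref{thm:hom} removes both the loss and the dependence on $T$. The inhomogeneous estimate of \cite{B13} requires $(\tp,\tq)=(p,q)$, and Theorem~\ref{thm:inhom} removes that restriction as well.

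The next theorem confirms the heuristic argument of \cite{B13}. Let $\mathcal U(t,t_0)\psi=u(t)$, where $P(\lambda)u=0$ and $\bu(t_0)=(0,\psi)$. No amount of regularization at time $t$ makes this operator decay.

\begin{thm}\label{thm:nodisp}
For every $\lambda\in\R$, every sufficiently large $t_0$, and every $r\in\R$,
\[
\limsup_{t\to\infty}\big\|(1+\Delta_{k_t})^{-r/2}\,\mathcal U(t,t_0)\big\|_{L^1(dk_{t_0})\to L^\infty}>0 .
\]
\end{thm}

We apply the Strichartz estimates to the equation
\begin{equation}\label{eq:nl}
P(\lambda)u+f_k(u)=0,
\end{equation}
where $k>1$, $f_k(0)=0$, and $|f_k(u_1)-f_k(u_2)|\lesssim(|u_1|+|u_2|)^{k-1}|u_1-u_2|$.

\begin{thm}\label{thm:nl}
Suppose that either
\begin{enumerate}
\item[(i)] $k=1+\frac4{n-1}$, $\sigma=\frac12$, and $p=q=k+1$; or
\item[(ii)] $n\le6$, $(n-2)k\le n+2$, $\sigma=1$, $p=\max(k,2)$, and $q=2k$.
\end{enumerate}
Assume \eqref{eq:threshold}. There is an $\epsilon>0$, independent of $t_0\ge0$, such that \eqref{eq:nl} has a global solution $u\in L^p([t_0,\infty);L^q(dk_t))$ for all data with $\|\bu(t_0)\|_{\cH^\sigma_{t_0}}<\epsilon$. It is unique in $L^p_{\mathrm{loc}}L^q$.
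\end{thm}

The power in (i) was treated in \cite{B13} for $H^1\times L^2$ data, $\lambda>n^2/4$, a defocusing nonlinearity, and $h_x$ independent of $x$. The critical powers for $n=3,4$ were treated in \cite{B10} for the conformal mass. Other small-data results are due to Nakamura \cite{Nak} and Ebert and Reissig \cite{ER} on the flat model, and to Hintz and Vasy \cite{HV}, who allow all $\lambda>0$ at higher regularity.

The proofs split the evolution of each frequency $N$ at the time $\log N$. This splitting is familiar in cosmology. It was used for $L^2$ estimates by Ringstr\"om \cite{Rin} and Cicortas \cite{Cic1,Cic2}, and the half derivative in (b) also appears in Cicortas's work. Conformal time was used to prove Strichartz estimates in \cite{B10}. We combine the two ideas. At high frequency the deviation from the conformal mass is an integrable perturbation, and so is the coupling between different frequencies at all times. The only parametrix we need is therefore the classical short-time one.

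Section~\ref{sec:spaces} sets up the equation and the frequency decomposition, and Section~\ref{sec:energy} contains the energy estimates. In Section~\ref{sec:prop} we recall the bounds for the half-wave propagator and prove Theorem~\ref{thm:nodisp}. Theorems~\ref{thm:hom} and~\ref{thm:inhom} are proved in Section~\ref{sec:str}, and Theorem~\ref{thm:nl} in Section~\ref{sec:nl}.

\subsection{Notation}\label{sec:notation}

Laplacians are nonnegative. The volume forms of $k_t$ and $h_x$ are related by $dk_t=e^{nt}dh_x$, and
\[
\|\phi\|_{W^{r,q}_t}=\|\Lambda^r\phi\|_{L^q(dk_t)},\qquad \Lambda=(1+\Delta_{k_t})^{1/2}=(1+x^2\Delta_{h_x})^{1/2}.
\]
The norms $\|\cdot\|_q$, the inner product $\jb{\cdot,\cdot}$, and adjoints refer to the fixed measure $dh_0$. We put $x'=e^{-t'}$, $x_0=e^{-t_0}$, and $\jb{\tau}=(1+\tau^2)^{1/2}$. A prime on a Lebesgue exponent denotes its conjugate. The letters $N,M$ run over $1,2,4,\dots$, and $\ell^2$ norms are taken in this variable. We write $\mu=xN$ and
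\[
\omega_{NM}=\min(N/M,M/N)^K,
\]
where $K$ may be taken as large as we wish. Thus $\omega_{NM}$ absorbs fixed powers of $N/M$, and it is a bounded matrix on $\ell^2$. Implied constants are independent of $t$, $t_0$, and $N$ unless we say otherwise. By density, it suffices to prove the linear estimates for smooth functions.

\section{Asymptotically de Sitter spaces}\label{sec:spaces}

Near its future boundary, an asymptotically de Sitter metric in the sense of \cite{Vas,B13} has the form $x^{-2}(-dx^2+h_x)$. After rescaling $x$ and $h$, we may assume that this holds for $0<x\le1$, which gives \eqref{eq:metric}. We use no information about the rest of the spacetime.

\subsection{The conjugated equation}

With $b=-\pd_x\log\sqrt{\det h_x}$ we have
\[
P(\lambda)=\pd_t^2+(n+xb)\pd_t+x^2\Delta_{h_x}+\lambda .
\]
Given $P(\lambda)u=f$, we always write $v=e^{nt/2}u$ and $F=e^{nt/2}f$. Then
\begin{equation}\label{eq:v}
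\pd_t^2v+x^2\Delta_{h_x}v-\kappa v+xb\big(\pd_t-\tfrac n2\big)v=F .
\end{equation}
Define $\rho>0$ by $dh_x=\rho^2dh_0$ and set $D_x=\rho(1+\Delta_{h_x})^{1/2}\rho^{-1}$. This is a smooth family of invertible elliptic operators in $\Psi^1(Y)$, self-adjoint on $L^2(dh_0)$. The difference $\Delta_{h_x}-D_x^2$ has order one. Equation \eqref{eq:v} becomes $(Q+E)v=F$, where
\[
Q=\pd_t^2+x^2D_x^2-\kappa,\qquad E=xb\big(\pd_t-\tfrac n2\big)+x^2(\Delta_{h_x}-D_x^2).
\]
Since $[\pd_t,xD_x]=-xD_x-x^2(\pd_xD_x)$, we have the factorization
\begin{equation}\label{eq:factor}
\big(\pd_t+\tfrac12\mp ixD_x\big)\big(\pd_t-\tfrac12\pm ixD_x\big)=Q+\kappa-\tfrac14\mp ix^2(\pd_xD_x).
\end{equation}

Let $U_\pm(x,x')$ solve $\pd_xU_\pm=\mp iD_xU_\pm$ with $U_\pm(x',x')=1$. Then $(\pd_t\mp ixD_x)U_\pm=0$. These operators are unitary on $L^2$ and bounded on each $H^j(Y)$, uniformly for $x,x'\in[0,1]$.

\subsection{Frequency decomposition}

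Take a standard dyadic partition of unity $1=\sum_N\chi_N$ on $\R$ by even functions. Put $S_N^x=\chi_N(\sqrt{\Delta_{h_x}})$ and $S_N=S_N^0$. Let $\tS_N=S_{N/2}+S_N+S_{2N}$, with $S_{1/2}=0$, so that $\tS_NS_N=S_N$. Define $\tS^x_N$ likewise.

The map $\chi\mapsto\chi(\sqrt{\Delta_{h_x}})$ takes bounded sets of even symbols of order $j$ to bounded sets in $\Psi^j(Y)$, uniformly in $x$; see \cite[Chapter XII]{Tay} or \cite[\S4.3]{Sog}. Say that a family $B_N$ is \emph{localized} if $N^jB_N$ is bounded in $\Psi^j(Y)$ for every $j\in\R$. The family $S_N^x$ is an example. Localized families have the following properties.
\begin{enumerate}
\item[(L1)] $\|B_N\|_{L^{q_1}\to L^{q_2}}\lesssim N^{n(1/q_1-1/q_2)}$ for $1\le q_1\le q_2\le\infty$.
\item[(L2)] If $A\in\Psi^l$, then $N^{-l}AB_N$, $N^{-l}B_NA$, and $N^{1-l}[A,B_N]$ are localized.
\item[(L3)] If $B_M'$ is also localized, then $\|B_NB'_M\|_{L^q\to L^q}\lesssim\omega_{NM}$ for $1\le q\le\infty$.
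\end{enumerate}
Indeed, integration by parts bounds the kernel of $B_N$ by $C_KN^n(1+N\operatorname{dist}(y,y'))^{-K}$, which gives (L1). The symbol calculus gives (L2). For (L3), note that $(N/M)^jB_NB'_M$ is localized at frequency $M$ by (L2), for every $j$.

\begin{lem}\label{lem:LP}
For $r\in\R$ and $2\le q<\infty$,
\begin{gather*}
\sup_N\jb{\mu}^r\|S_N\phi\|_q\lesssim e^{-nt/q}\|\phi\|_{W^{r,q}_t}\lesssim\big\|\jb\mu^r\|S_N\phi\|_q\big\|_{\ell^2},\\
\big\|\jb\mu^r\|S_N\phi\|_{q'}\big\|_{\ell^2}\lesssim e^{-nt/q'}\|\phi\|_{W^{r,q'}_t}.
\end{gather*}
\end{lem}

\begin{proof}
Let $\psi=\Lambda^r\phi$. The families $\jb{xM}^{\mp r}\Lambda^{\pm r}\tS_M^x$ are localized, uniformly in $x$. By (L3), in every Lebesgue norm,
\[
\|S_M^x\psi\|\lesssim\sum_N\omega_{NM}\jb{xN}^r\|S_N\phi\|,\qquad
\jb{xN}^r\|S_N\phi\|\lesssim\sum_M\omega_{NM}\|S^x_M\psi\| .
\]
The operators $\sum_M\pm S^x_M$ are bounded in $\Psi^0$, hence on $L^q$ and $L^{q'}$. Khinchine's and Minkowski's inequalities give $\big\|\|S_M^x\psi\|_{q'}\big\|_{\ell^2}\lesssim\|\psi\|_{q'}$, and duality gives $\|\psi\|_q\lesssim\big\|\|S_M^x\psi\|_q\big\|_{\ell^2}$. Also $\|S^x_M\psi\|_q\lesssim\|\psi\|_q$. The three claims follow.
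\end{proof}

We write $v_N=S_Nv$ and $F_N=S_NF$, and define
\[
e_{N,q}=x^{n\theta}\big(\jb\mu\|v_N\|_q+\|\pd_tv_N\|_q\big),\qquad e_N=e_{N,2}.
\]
By the lemma and (L1),
\begin{equation}\label{eq:norms}
\begin{gathered}
\|\bu\|_{\cH^\sigma_t}\sim\big\|\jb\mu^{\sigma-1}e_N\big\|_{\ell^2},\qquad
\|\bu\|_{\cW^{r,q}_t}\lesssim\big\|\jb\mu^{r-1}e_{N,q}\big\|_{\ell^2},\\
e_{N,q}\lesssim\mu^{n\theta}e_N,\qquad x^{n\theta}\jb\mu^r\|v_N\|_q\lesssim\|u\|_{W^{r,q}_t}.
\end{gathered}
\end{equation}

For lower bounds we use the real functions $\phi^N=N^{-n/2}S_N\delta_{y_N}$ with $N$ large. Weyl's law gives $\int\|S_N\delta_y\|_2^2\,dh_0(y)=\operatorname{tr}S_N^2\sim N^n$. In view of (L1), we can therefore choose $y_N\in Y$ so that
\begin{equation}\label{eq:bump}
\|\phi^N\|_2\sim1,\qquad\|\phi^N\|_{q'}\lesssim N^{-n\theta},\qquad\tS_N\phi^N=\phi^N .
\end{equation}

\section{Energy estimates}\label{sec:energy}

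Applying $S_N$ to the equation gives
\[
Qv_N=F_N+G_N,\qquad G_N=x^2[D_x^2,S_N]v-S_NEv .
\]
Write $v=\sum_M\tS_Mv_M$ and use (L2) and (L3). This yields
\begin{equation}\label{eq:G}
\|G_N\|_2\lesssim x\sum_M\omega_{NM}e_M .
\end{equation}
The factor $x=e^{-t}$ makes the coupling between frequencies integrable in time.

Fix $\sigma,\gamma\in\R$ and $a\ge0$ such that
\begin{equation}\label{eq:params}
\beta:=\gamma+\sigma-\tfrac12\ge0,\qquad c:=\gamma+a-\nu\ge0,\qquad c>0\text{ if }\kappa=0 .
\end{equation}
Let $t_N=\max(t_0,\log N)$, and define
\[
m_N(t)=e^{-\gamma(t-t_0)}\begin{cases}\mu^{\sigma-1},&\mu\ge1,\\ \mu^a,&\mu\le1.\end{cases}
\]
Then $m_N/m_M\le\max(N/M,M/N)^{|\sigma-1|+a}$. All error terms will be bounded by
\[
R_N=m_N\big(\|G_N\|_2+\epsilon_Ne_N\big),\qquad\epsilon_N=x+\min(\mu^{-1},\mu^2).
\]
Note that $\int_0^\infty\epsilon_N\,dt\le3$ for every $N$.

\subsection{High frequencies}

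Suppose that $t_N>t_0$. On $[t_0,t_N]$, where $\mu\ge1$, put
\[
w_\pm=m_N\big(\pd_t-\tfrac12\pm ixD_x\big)v_N .
\]
Here $\pd_tm_N=(\frac12-\beta)m_N$, so \eqref{eq:factor} gives $(\pd_t\mp ixD_x+\beta)w_\pm=m_NF_N+r_\pm$, where
\[
r_\pm=m_N\big(G_N+(\kappa-\tfrac14)v_N\mp ix^2(\pd_xD_x)v_N\big),\qquad\|r_\pm\|_2\lesssim R_N .
\]
By Duhamel's formula,
\begin{equation}\label{eq:high}
\begin{split}
w_\pm(t)={}&e^{-\beta(t-t_0)}U_\pm(x,x_0)w_\pm(t_0)\\
&+\int_{t_0}^te^{-\beta(t-t')}U_\pm(x,x')r_\pm(t')\,dt'+J_N^\pm(t),
\end{split}
\end{equation}
where
\[
J_N^\pm(t)=\int_{t_0}^te^{-\beta(t-t')}U_\pm(x,x')(m_NF_N)(t')\,dt' .
\]

We recover $v_N$ from the identities
\[
2i\mu m_Nv_N=N\tS_ND_x^{-1}(w_+-w_-),\qquad 2m_N\big(\pd_t-\tfrac12\big)v_N=\tS_N(w_++w_-).
\]
Define $T_N(x)w=(\tS_Nw,\,N\tS_ND_x^{-1}w)$, viewed as a function on $Y\sqcup Y$. Both components of $T_N$ are localized, and
\begin{equation}\label{eq:recover}
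m_Ne_{N,q}\lesssim x^{n\theta}\sum_\pm\|T_Nw_\pm\|_q,\qquad m_Ne_N\sim\sum_\pm\|w_\pm\|_2 .
\end{equation}

\subsection{Low frequencies}

On $[t_N,\infty)$, where $\mu\le1$, we write
\[
(\pd_t^2-\kappa)v_N=F_N+G_N-x^2D_x^2v_N,\qquad\|x^2D_x^2v_N\|_2\lesssim\mu^2e_N .
\]
The fundamental matrix of $\pd_t^2-\kappa$ at time $\tau\ge0$ is $O(e^{\nu\tau})$ if $\kappa\ne0$, and $O(1+\tau)$ if $\kappa=0$. The weight $m_N$ is now a constant multiple of $e^{-(\gamma+a)t}$. In both cases \eqref{eq:params} gives
\begin{equation}\label{eq:low}
\begin{split}
(m_Ne_N)(t)\lesssim{}& e^{-c(t-t_N)/2}(m_Ne_N)(t_N)\\
&+\int_{t_N}^te^{-c(t-t')/2}\big(m_N\|F_N\|_2+R_N\big)(t')\,dt' .
\end{split}
\end{equation}

\subsection{The global estimate}

\begin{prop}\label{prop:energy}
Assume \eqref{eq:params}. Let $A_N=\sup_{t\ge t_0}m_Ne_N$ and
\[
d_N=(m_Ne_N)(t_0)+\sum_\pm\sup_{[t_0,t_N]}\|J_N^\pm\|_2+\int_{t_N}^\infty m_N\|F_N\|_2\,dt .
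\]
Then
\[
\|A_N\|_{\ell^2}+\Big\|\int_{t_0}^\infty R_N\,dt\Big\|_{\ell^2}\lesssim\|d_N\|_{\ell^2}.
\]
If $f=0$, the right side is $\lesssim\|\bu(t_0)\|_{\cH^\sigma_{t_0}}$.
\end{prop}

\begin{proof}
Let $A_N(T)=\sup_{[t_0,T]}m_Ne_N$. This sequence is in $\ell^2$ because $u$ is smooth. By \eqref{eq:high}--\eqref{eq:low} and unitarity, $A_N(T)\lesssim d_N+\int_{t_0}^TR_N\,dt$. By \eqref{eq:G},
\begin{equation}\label{eq:R}
R_N(t)\lesssim\epsilon_N(t)A_N(t)+e^{-t}\sum_M\omega_{NM}A_M(t).
\end{equation}
Gronwall's inequality for each fixed $N$ removes the term containing $\epsilon_N$. Taking $\ell^2$ norms then gives
\[
\|A_N(T)\|_{\ell^2}\lesssim\|d_N\|_{\ell^2}+\int_{t_0}^Te^{-t}\|A_N(t)\|_{\ell^2}\,dt .
\]
A second application of Gronwall's inequality bounds $\|A_N\|_{\ell^2}$. Integrating \eqref{eq:R} gives the bound for $R_N$. The last statement follows from \eqref{eq:norms}, since $a\ge0$ implies $m_N(t_0)\lesssim\jb{x_0N}^{\sigma-1}$.
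\end{proof}

Taking $\sigma=1$ and $a=0$, we see that solutions of $P(\lambda)u=0$ satisfy
\begin{equation}\label{eq:H1}
\|\bu(t)\|_{\cH^1_t}\lesssim e^{\nu_1(t-t_0)}\|\bu(t_0)\|_{\cH^1_{t_0}},
\end{equation}
where $\nu_1=\nu$ if $\kappa\neq0$ and, say, $\nu_1=\frac12$ if $\kappa=0$.

\section{Estimating the propagator}\label{sec:prop}

\subsection{The half-wave propagator}

The following bounds are classical; see \cite{Kap,MSS,SSS}. We recall their derivation.

\begin{lem}\label{lem:disp}
There is a $\delta>0$ with the following property. Let $|x-x'|\le\delta$, let $A$ range over a bounded set in $\Psi^l$, and let $B_N$ be localized. Then
\begin{align}
\|AU_\pm(x,x')B_N\|_{L^1\to L^\infty}&\lesssim N^{l+n}(1+N|x-x'|)^{-(n-1)/2},\label{eq:disp}\\
\|AU_\pm(x,x')B_N\|_{L^1\to L^1}&\lesssim N^{l+(n-1)/2}.\label{eq:SSS}
\end{align}
If $N|x-x'|\le L$, the right side of \eqref{eq:SSS} may be replaced by $C_LN^l$.
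\end{lem}

\begin{proof}
We use the Lax parametrix \cite[Chapter VIII]{Tay}. Modulo a kernel that is $O(N^{-\infty})$, the kernel of $AU_\pm B_N$ is a finite sum of integrals
\[
\int e^{i\Phi(x,x',y,\eta)-iy'\cdot\eta}\,\mathsf a(x,x',y,y',\eta)\,d\eta
\]
in local coordinates. Here $N^j\mathsf a$ is bounded in $S^{l+j}$ for every $j$, and we may assume that $\mathsf a=0$ for $|\eta|\le1$. The part of $\mathsf a$ with $|\eta|\sim M$ is thus $N^l\omega_{NM}$ times a bounded symbol of order zero. The phase solves $\pd_x\Phi=\mp|d_y\Phi|_{h_x}$ with $\Phi=y\cdot\eta$ at $x=x'$. Hence
\[
\Phi=y\cdot\eta\mp(x-x')\Phi_1,\qquad\Phi_1=|\eta|_{h_{x'}}+O(|x-x'|)\ \text{ in }S^1 .
\]
For small $\delta$ the Hessian $\pd_\eta^2\Phi_1$ has rank $n-1$.

Consider an amplitude of order zero supported in $|\eta|\sim M$. Stationary phase in $n-1$ variables bounds the integral by $CM^n(1+M|x-x'|)^{-(n-1)/2}$. The dyadic estimate of Seeger, Sogge, and Stein \cite{SSS} bounds its $L^1_y$ norm by $CM^{(n-1)/2}$. Summing over $M$ gives \eqref{eq:disp} and \eqref{eq:SSS}. If $N|x-x'|\le L$, the factor $e^{\mp i(x-x')\Phi_1}$ can be absorbed into $\mathsf a$, and (L1) applies.
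\end{proof}

\subsection{Failure of the global dispersive estimate}

We test the equation against a half wave that focuses at a point of future infinity.

\begin{proof}[Proof of Theorem~\ref{thm:nodisp}]
Negative powers of $\Lambda$ are contractions on $L^\infty$, since they are averages of the heat semigroup. We may therefore assume that $r$ is a positive even integer.

Let $x_0\le\delta$ and $L\ge e$, and take $N$ so large that $T=\log(N/L)>t_0$. Put
\[
z(t)=x^{-1/2}U_+(x,0)\phi^N .
\]
The Sobolev bounds for $U_+$ give $\|S_Mz\|_2\lesssim x^{-1/2}\omega_{NM}$. Since $\pd_tz=(\frac12+ixD_x)z$, the factorization \eqref{eq:factor} gives
\begin{equation}\label{eq:Qz}
\|z\|_2\sim x^{-1/2},\qquad\|Qz\|_2\lesssim x^{-1/2}(1+x\mu).
\end{equation}

Let $v=e^{nt/2}u$ solve $(Q+E)v=0$ with $(v,\pd_tv)(t_0)=(0,z(t_0))$. For every $\sigma$ we have $\|\bu(t_0)\|_{\cH^\sigma_{t_0}}\lesssim x_0^{-1/2}(x_0N)^{\sigma-1}$. Apply Proposition~\ref{prop:energy} with $(\sigma,\gamma,a)$ equal to $(-\nu,\nu+\frac12,0)$ and to $(1,-\frac12,\nu+1)$. For $t_0\le t\le T+1$, where $\mu\ge1$, we obtain
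\[
\sum_{M\le N}\Big(\frac{\mu}{\jb{xM}}\Big)^{2\nu+2}e_M^2+\sum_{M>N}e_M^2\lesssim\frac{x}{x_0^2}.
\]
It follows that
\begin{equation}\label{eq:vbound}
\|v\|_2\lesssim\mu^{-1}x^{1/2}x_0^{-1},\qquad\|Qv\|_2=\|Ev\|_2\lesssim x\|e_M\|_{\ell^2}\lesssim x^{3/2}x_0^{-1}.
\end{equation}

Let $\zeta(t)$ be a translate of a fixed smooth cutoff, with $\zeta=1$ for $t\le T$ and $\zeta=0$ for $t\ge T+1$. Green's formula gives
\[
\|z(t_0)\|_2^2=\int_T^{T+1}\jb{v,\,2\zeta'\pd_tz+\zeta''z}\,dt+\int_{t_0}^{T+1}\zeta\big(\jb{v,Qz}-\jb{Qv,z}\big)\,dt .
\]
The left side is comparable to $x_0^{-1}$. By \eqref{eq:Qz} and \eqref{eq:vbound}, the last integral is bounded by
\[
Cx_0^{-1}\int_{t_0}^{T+1}(\mu^{-1}+x)\,dt\lesssim x_0^{-1}(L^{-1}+x_0).
\]
Fix $L$ and $t_0$ large enough that this is at most half of the left side. From now on constants may depend on $L$ and $t_0$. For some $t\in[T,T+1]$ we then have
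\[
1\lesssim|\jb{v,\,2\zeta'\pd_tz+\zeta''z}|\lesssim\|\Lambda^{-r}v\|_\infty\big\|\Lambda^r\rho^{-2}\big(\zeta'+\zeta''+2i\zeta'xD_x\big)z\big\|_1 .
\]
The operator applied to $z$ is a finite sum of terms $x^lA_l$ with $A_l$ bounded in $\Psi^l$, and $L/e\le xN\le L$. By the last assertion of Lemma~\ref{lem:disp}, the $L^1$ norm is $O(N^{(1-n)/2})$. Therefore
\[
\|\Lambda^{-r}u(t)\|_\infty=x^{n/2}\|\Lambda^{-r}v(t)\|_\infty\gtrsim N^{-1/2}.
\]
On the other hand, $u(t_0)=0$, and \eqref{eq:SSS} gives $\|\pd_tu(t_0)\|_{L^1(dk_{t_0})}\lesssim N^{-1/2}$. Since $t\to\infty$ as $N\to\infty$, the theorem follows.
\end{proof}

\section{Strichartz estimates}\label{sec:str}

\subsection{Half waves}

Fix a sign. For a pair $(p,q)$ define
\[
V(t)=x^{n\theta}\mu^{-s_*(p,q)}\,T_N(x)U_\pm(x,0).
\]
Let $\tilde V$ and $\tilde\theta$ be the corresponding objects for $(\tp,\tq)$.

\begin{prop}\label{prop:half}
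Let $\beta\ge0$, and let $(\tp,\tq)$ be nondegenerate. Suppose that $(p,q)$ is nondegenerate or that $\beta>0$. Then, uniformly in $N$ and $t_1\ge0$,
\begin{align}
\big\|e^{-\beta(t-t_1)}V(t)w\big\|_{L^p([t_1,\infty);L^q)}&\lesssim\|w\|_2,\label{eq:half-hom}\\
\Big\|\int_0^te^{-\beta(t-t')}V(t)\tilde V(t')^*\Xi(t')\,dt'\Big\|_{L^p([0,\infty);L^q)}&\lesssim\|\Xi\|_{L^{\tp'}L^{\tq'}} .\label{eq:half-ret}
\end{align}
\end{prop}

\begin{proof}
We begin with $\beta=0$. Divide $0\le x\le1$ into finitely many intervals of length at most $\delta$. It suffices to prove both estimates on each interval, because the part of \eqref{eq:half-ret} coming from two different intervals factors through \eqref{eq:half-hom} and its dual. We may thus use \eqref{eq:disp}.

\emph{Step 1: admissible pairs.} We use the following theorem of Keel and Tao \cite[Theorem 1.2]{KT}. Let $V_0(\tau)$ be uniformly bounded operators from a Hilbert space to $L^2$ of a measure space, with
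\[
\|V_0(\tau)V_0(\tau')^*\|_{L^1\to L^\infty}\lesssim(1+|\tau-\tau'|)^{-(n-1)/2}.
\]
Then, for all admissible pairs, $V_0$ is bounded into $L^pL^q$, and the retarded operator with kernel $V_0(\tau)V_0(\tau')^*1_{\tau'<\tau}$ is bounded from $L^{\tp'}L^{\tq'}$ to $L^pL^q$. The forbidden endpoint does not occur, since $q,\tq<\infty$.

By \eqref{eq:disp}, this theorem applies to $V_0=T_N(x)U_\pm(x,0)$ with $\tau=-Nx$ and the measure $N^ndh_0$. For an admissible pair, $V=x^{1/p}N^{1/p-n\theta}V_0$, while $d\tau=Nx\,dt$. The conclusions of the theorem are therefore exactly \eqref{eq:half-hom} and \eqref{eq:half-ret}.

\emph{Step 2: the homogeneous estimate for the other pairs.} Suppose that $s_*=\frac{n+1}{2}\theta$. Interpolating \eqref{eq:disp} with the $L^2$ bound, we find that the powers of $N$ cancel:
\begin{equation}\label{eq:sinh}
\|V(t)V(t')^*\|_{L^{q'}\to L^q}\lesssim\Big(\frac{\sqrt{xx'}}{|x-x'|}\Big)^{(n-1)\theta}=\Big|2\sinh\frac{t-t'}{2}\Big|^{-(n-1)\theta}.
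\end{equation}
If $(p,q)$ is nondegenerate but not admissible, then $0<(n-1)\theta<2/p$. The kernel in \eqref{eq:sinh} is then in $L^{p/2}(\R)$. Young's inequality and the $TT^*$ argument give \eqref{eq:half-hom}.

\emph{Step 3: the retarded estimate for the other pairs.} By \eqref{eq:half-hom} and its dual, the kernel $V(t)\tilde V(t')^*$ defines a bounded operator $L^{\tp'}L^{\tq'}\to L^pL^q$. The Christ--Kiselev lemma \cite{CK} says that it remains bounded after restriction to $t'<t$, provided that $\tp'<p$.

This leaves the case $p=\tp=2$, in which $\theta,\tilde\theta\in(0,\frac12)$. Let $K_{ij}$ be the part of the retarded operator with $t\in[i,i+1]$ and $t'\in[j,j+1]$. If $(2,q)$ is not admissible, it has the same $V$ as the admissible pair $(p_0,q)$ with $2/p_0=(n-1)\theta$, and $p_0>2$. Step 1 and H\"older's inequality in time therefore give $\|K_{ij}\|\lesssim1$ for all $\theta,\tilde\theta\in(0,\frac12)$.

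Let $\theta_0=\frac1{n-1}$ if $n\ge4$, and $\theta_0=\frac14$ if $n\le3$. When $\theta=\tilde\theta=\theta_0$, \eqref{eq:sinh} shows that $\|K_{ij}\|$ decays exponentially in $i-j$. Every other point of $(0,\frac12)^2$ is interior to a segment in this square that starts at $(\theta_0,\theta_0)$. The function $s_*(2,q)$ is affine in $\theta$ on each side of $\theta_0$, so $s_*(2,q)$ and $s_*(2,\tq)$ are affine along the segment. On each block, $x$ and $x'$ are constant up to a factor $e$. The Riesz--Thorin theorem for mixed norms now gives $\|K_{ij}\|\lesssim e^{-\epsilon(i-j)}$, with $\epsilon=\epsilon(q,\tq)>0$. Summing the blocks proves \eqref{eq:half-ret}.

\emph{Step 4: $\beta>0$.} For nondegenerate $(p,q)$, \eqref{eq:half-hom} is immediate. Estimate \eqref{eq:half-ret} follows from the case $\beta=0$ and the identity
\[
e^{-\beta|t-t'|}=\int_\R e^{i\xi t}e^{-i\xi t'}\frac{\beta\,d\xi}{\pi(\beta^2+\xi^2)} .
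\]
For $q=2$ and $p<\infty$, \eqref{eq:half-hom} follows from unitarity. Let $\Xi_j$ be the restriction of $\Xi$ to $[j,j+1]$. By the dual of \eqref{eq:half-hom} for $\tilde V$, its contribution to \eqref{eq:half-ret} has $L^2$ norm at most $Ce^{-\beta(t-j)}1_{t\ge j}\|\Xi_j\|_{L^{\tp'}L^{\tq'}}$. Since $\tp'\le p$, Young's inequality for sequences finishes the proof.
\end{proof}

\subsection{The homogeneous problem}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:hom}]
Take $a=n\theta$ in Section~\ref{sec:energy}. Conditions (b) and (c) imply \eqref{eq:params}, with $c>0$ if $p<\infty$. Put
\[
Z_N(t)=e^{-\gamma(t-t_0)}\jb\mu^{\sigma-s-1}e_{N,q}(t).
\]
Since $p\ge2$, \eqref{eq:norms} and Minkowski's inequality bound the left side of \eqref{eq:main} by $C\big\|\|Z_N\|_{L^p}\big\|_{\ell^2}$. By Proposition~\ref{prop:energy}, it suffices to prove that
\begin{equation}\label{eq:Z}
\|Z_N\|_{L^p([t_0,\infty))}\lesssim A_N+\int_{t_0}^\infty R_N\,dt .
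\end{equation}

On $[t_N,\infty)$, Bernstein's inequality in \eqref{eq:norms} gives $Z_N\lesssim m_Ne_N$. The bound on this interval follows from \eqref{eq:low}, because $e^{-c\tau/2}\in L^p(0,\infty)$.

Now consider $[t_0,t_N]$. If $q=2$ and $s>0$, then $Z_N\lesssim\mu^{-s}A_N$, and $\mu^{-s}$ has bounded $L^p$ norm on this interval. In every other case, (b) shows that $(p,q)$ is nondegenerate or $\beta>0$. By (a) and \eqref{eq:recover},
\[
Z_N\lesssim\sum_\pm x^{n\theta}\mu^{-s_*}\|T_Nw_\pm\|_q .
\]
Insert \eqref{eq:high}, in which $J_N^\pm=0$, and write $U_\pm(x,x')=U_\pm(x,0)U_\pm(0,x')$. By \eqref{eq:half-hom} and Minkowski's inequality, the $L^p$ norm of $Z_N$ is at most a constant times $\sum_\pm\big(\|w_\pm(t_0)\|_2+\int\|r_\pm\|_2\,dt\big)$. This proves \eqref{eq:Z}.
\end{proof}

\subsection{The inhomogeneous problem}

\begin{proof}[Proof of Theorem~\ref{thm:inhom}]
We keep the notation of the previous proof and set
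\[
\cF_N=\big\|e^{-\gamma(t-t_0)}\jb\mu^{\sigma-1+\ts}x^{-n\tilde\theta}F_N\big\|_{L^{\tp'}([t_0,\infty);L^{\tq'})}.
\]
We have $x^{-n\tilde\theta}F=e^{nt/\tq'}f$ and $\tp'\le2$. By Lemma~\ref{lem:LP} and Minkowski's inequality, $\|\cF_N\|_{\ell^2}$ is therefore bounded by the norm of $f$ in the theorem.

On $[t_N,\infty)$, (L1) and H\"older's inequality give
\[
\int_{t_N}^\infty m_N\|F_N\|_2\,dt\lesssim\big\|\mu^{n\tilde\theta}\big\|_{L^{\tp}([t_N,\infty))}\,\cF_N\lesssim\cF_N,
\]
because $(\tp,\tq)$ is nondegenerate.

On $[t_0,t_N]$ put $\Xi=(x^{-n\tilde\theta}\mu^{\ts}m_NF_N,\,0)$, and extend it by zero. Then $\|\Xi\|_{L^{\tp'}L^{\tq'}}\lesssim\cF_N$. Since $F_N=\tS_NF_N$, we have
\[
J_N^\pm(t)=U_\pm(x,0)\int_0^te^{-\beta(t-t')}\tilde V(t')^*\Xi(t')\,dt' .
\]
The dual of \eqref{eq:half-hom} for $\tilde V$, with $\beta=0$, gives $\|J^\pm_N(t)\|_2\lesssim\cF_N$. Hence $d_N\lesssim\cF_N$. In the cases where the previous proof used \eqref{eq:half-hom}, we also have, by \eqref{eq:half-ret},
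\[
\big\|x^{n\theta}\mu^{-s_*}T_NJ_N^\pm\big\|_{L^p([t_0,t_N];L^q)}\lesssim\cF_N .
\]
Thus \eqref{eq:Z} holds with $\cF_N$ added to its right side. Proposition~\ref{prop:energy} completes the proof.
\end{proof}

\subsection{Sharpness}

We finish the proof of Theorem~\ref{thm:hom}. Assume that \eqref{eq:main} holds for one value of $t_0$, on which constants may now depend. Put $r=\sigma-s$.

\begin{proof}[Necessity of \textup{(a)}]
We use a variable-coefficient form of the scaling and Knapp examples. Take coordinates $y$ centered at a point of $Y$. Near $(t_0,0)$, solve
\[
\pd_t\varphi=|d_y\varphi|_{k_t},\qquad g^{-1}(d\varphi,dz_j)=0\quad(2\le j\le n),
\]
with $(\varphi,z)=y$ at $t=t_0$. Then $(\varphi,z)$ is a coordinate system on each nearby slice. Let $\psi=\pd_1^K\psi_0$, where $\psi_0\in C_c^\infty(\R^n)$ is real and nonzero, and $K$ is large. For $\alpha\in\{\frac12,1\}$ put
\[
w=\psi(N\varphi,N^\alpha z),\qquad\cV=N^{-1-(n-1)\alpha}.
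\]
On each slice, the support of $w$ has volume comparable to $\cV$, and $\|d_yw\|_2\sim N\cV^{1/2}$. For $j\ge-K$ and $1<q_1<\infty$,
\[
\|w\|_{W_t^{j,q_1}}+N^{-1}\|\pd_tw\|_{W_t^{j,q_1}}\lesssim N^j\cV^{1/q_1}.
\]
This is clear for integers $j\ge0$. It holds for $j=-K$ because $\psi$ is a $K$-th derivative, and the other cases follow by interpolation. The coefficients of $N^2\pd_1^2\psi$ and $N^{1+\alpha}\pd_1\pd_j\psi$ in $P(\lambda)w$ vanish by construction, so $\|P(\lambda)w\|_2\lesssim N^{2\alpha}\cV^{1/2}$.

Let $u$ be the exact solution with the same data as $w$ at $t_0$. The usual energy inequality gives $\|d_y(u-w)\|_2\lesssim(t-t_0)N^{2\alpha}\cV^{1/2}$. If $\epsilon$ is small and $0\le t-t_0\le\epsilon N^{1-2\alpha}$, it follows that
\[
N^2\cV\lesssim\int u\,\Delta_{k_t}w\,dk_t\lesssim\|u\|_{W^{r,q}_t}N^{2-r}\cV^{1/q'}.
\]
Now \eqref{eq:main} implies $N^{(1-2\alpha)/p}N^r\cV^{1/q}\lesssim N^\sigma\cV^{1/2}$. Letting $N\to\infty$, we get
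\[
s\ge\big(1+(n-1)\alpha\big)\theta+\frac{1-2\alpha}{p}.
\]
The two values of $\alpha$ give (a).
\end{proof}

\begin{proof}[Necessity of \textup{(b)}]
Let $t_1=\log N$ be large, and let $u$ be the solution with $(v,\pd_tv)(t_1)=(\phi^N,0)$. We first show that
\begin{equation}\label{eq:back}
\|\bu(t_0)\|_{\cH^\sigma_{t_0}}\lesssim N^{\sigma-1/2}.
\end{equation}
For any other solution $\hat u$, the Wronskian $\Omega=\int(u\,\pd_t\hat u-\hat u\,\pd_tu)\,dk_t$ is constant. By duality, it suffices to bound $\Omega$ when the data of $\hat u$ have norm one in $\cH^{1-\sigma}_{t_0}$. Apply Proposition~\ref{prop:energy} to $\hat u$, with $(\sigma,\gamma)$ replaced by $(1-\sigma,\sigma-\frac12)$ and with $a$ large. Its dyadic energies satisfy $\hat e_M(t_1)\lesssim N^{\sigma-1/2}\max(N/M,M/N)^C$ for a fixed $C$. Evaluating $\Omega$ at $t_1$ gives
\[
|\Omega|=\Big|\int\phi^N\,\pd_t\hat v\,\rho^2\,dh_0\Big|\lesssim\sum_M\omega_{NM}\hat e_M(t_1)\lesssim N^{\sigma-1/2},
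\]
which proves \eqref{eq:back}.

By \eqref{eq:H1}, started at $t_1$, we have $\|\pd_tv\|_2\lesssim1$ on $[t_1,t_1+1]$. Hence $|\jb{v,\phi^N}|\gtrsim1$ on $[t_1,t_1+\epsilon]$, for some $\epsilon>0$ independent of $N$. On this interval \eqref{eq:bump} gives $\|\tS_Nv\|_q\gtrsim N^{n\theta}$, and then \eqref{eq:norms} gives $\|u\|_{W^{r,q}_t}\gtrsim1$. Thus \eqref{eq:main} implies $N^{-\gamma}\lesssim N^{\sigma-1/2}$, so that $\gamma\ge\frac12-\sigma$.

Suppose now that $q=2$, $s=0$, and $\gamma=\frac12-\sigma$. Apply Proposition~\ref{prop:energy} to $u$, with $a$ large and with any $t\in[t_0,t_1]$ as the initial time. Since $\sum_{N/2\le M\le2N}e_M(t_1)\gtrsim1$, we obtain
\[
\|\bu(t)\|_{\cH^\sigma_t}\gtrsim e^{-\gamma(t_1-t)}.
\]
The left side of \eqref{eq:main} is therefore $\gtrsim(t_1-t_0)^{1/p}N^{-\gamma}$. By \eqref{eq:back}, the right side is $\lesssim N^{-\gamma}$. This forces $p=\infty$.
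\end{proof}

\begin{proof}[Necessity of \textup{(c)}]
Let $\varpi(\tau)=e^{\sqrt\kappa\,\tau}$ if $\kappa\neq0$, with $\sqrt\kappa$ imaginary when $\kappa<0$. Let $\varpi(\tau)=1+\tau$ if $\kappa=0$. For large $t_1$, take the solution for which $(v,\pd_tv)(t_1)$ is the pair of constants $(\varpi(0),\varpi'(0))$.

Let $v_{\mathrm{av}}(t)$ be the mean of $v$ with respect to $dh_0$. Average \eqref{eq:v}, integrate by parts in the Laplacian term, and use \eqref{eq:H1}. This gives
\[
|v_{\mathrm{av}}''-\kappa v_{\mathrm{av}}|\lesssim x\big(\|v\|_2+\|\pd_tv\|_2\big)\lesssim e^{-t_1}e^{(\nu_1-1)(t-t_1)}.
\]
By variation of constants,
\[
|v_{\mathrm{av}}(t)-\varpi(t-t_1)|\le Ce^{-t_1}|\varpi(t-t_1)|,\qquad t\ge t_1,
\]
with $C$ independent of $t_1$. Fix $t_1$ so that $Ce^{-t_1}\le\frac12$. Since $|v_{\mathrm{av}}|\lesssim\|S_1v\|_q$, \eqref{eq:norms} gives
\[
\|u\|_{W^{r,q}_t}\gtrsim e^{-n\theta t}|\varpi(t-t_1)| .
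\]
The data of $u$ at $t_0$ are smooth, so \eqref{eq:main} requires $e^{-(\gamma+n\theta)\tau}\varpi(\tau)\in L^p(0,\infty)$. This is exactly condition (c).
\end{proof}

\section{An application to a semilinear equation}\label{sec:nl}

\begin{proof}[Proof of Theorem~\ref{thm:nl}]
In case (i), the pair $(p,q)$ is admissible and $s_*=\frac12$. We take $s=\frac12$, $\gamma=0$, and $(\tp,\tq)=(p,q)$.

In case (ii), we have $\theta=\frac{k-1}{2k}$, and we claim that $s_*\le1$. The inequality $\frac{n+1}{2}\theta\le1$ is equivalent to $(n-3)k\le n+1$, which follows from $(n-2)k\le n+2$. For $k\ge2$, the inequality $n\theta-\frac1p\le1$ is equivalent to $(n-2)k\le n+2$. For $k<2$, it holds because $n\theta<\frac32$. We take $s=1$ and $(\tp,\tq)=(\infty,2)$. By \eqref{eq:threshold}, we can choose $\gamma$ with $\max(-\frac12,\nu-n\theta)<\gamma<0$.

In both cases (a)--(c) hold, and $\sigma-s=\sigma-1+\ts=0$. Define norms on $[t_0,\infty)\times Y$ by
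\[
\|u\|_{\mathcal X}=\|e^{-\gamma(t-t_0)}u\|_{L^pL^q(dk_t)},\qquad
\|f\|_{\mathcal Y}=\|e^{-\gamma(t-t_0)}f\|_{L^{\tp'}L^{\tq'}(dk_t)} .
\]
Theorems~\ref{thm:hom} and~\ref{thm:inhom} give
\[
\|u\|_{\mathcal X}\le C\big(\|\bu(t_0)\|_{\cH^\sigma_{t_0}}+\|P(\lambda)u\|_{\mathcal Y}\big).
\]
In both cases $q=k\tq'$. In case (i) we also have $p=k\tp'$. In case (ii), $p\ge k\tp'$, and $e^{(k-1)\gamma(t-t_0)}$ belongs to every Lebesgue space on $[t_0,\infty)$. H\"older's inequality therefore gives
\[
\|f_k(u_1)-f_k(u_2)\|_{\mathcal Y}\lesssim\big(\|u_1\|_{\mathcal X}+\|u_2\|_{\mathcal X}\big)^{k-1}\|u_1-u_2\|_{\mathcal X}.
\]
Consider the map sending $u$ to the solution with the given data and source $-f_k(u)$. For small $\epsilon$, it is a contraction of the ball of radius $2C\epsilon$ in $\mathcal X$. Its fixed point solves \eqref{eq:nl}, and lies in $L^pL^q(dk_t)$ because $\gamma\le0$.

Since $p<\infty$, any two solutions in $L^p_{\mathrm{loc}}L^q$ have small norm on short time intervals. The same two inequalities show that they agree on successive such intervals, which proves uniqueness.
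\end{proof}

\end{document}
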